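\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,paralist}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Que}[The]{Question}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Ql}{\overline{\Q}_{\ell}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
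\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\drop}{drop}

\title{Sato--Tate groups of multiplicative character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the group that governs the distribution of the sums $\sum_x\chi(f(x))$, as the multiplicative character $\chi$ varies, for every tame polynomial $f$ over a finite field. We also treat tame rational functions with simple zeros and poles. Under two irreducibility conditions, and outside seventeen explicit degrees, the derived group is special linear or symplectic, however degenerate the critical points are. The second result rests on a conductor bound, linear in the dimension, for the isogeny factors of the Jacobian of a pencil on a rational surface.
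\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a finite field of characteristic $p$ and let $f\in k(x)$ have degree $n\ge1$. We always assume that $f$ is \emph{tame}, that is, separable with all ramification indices prime to $p$. This is automatic if $p>n$. For a finite extension $E/k$ and a character $\chi$ of $E^{\times}$, set
\[
S(E,\chi)\coloneqq\sum_{x\in\PP(E),\ f(x)\ne0,\infty}\chi\bigl(f(x)\bigr).
\]
Let $N+2$ be the number of distinct zeros and poles of $f$ in $\PP(\kbar)$. If the order of $\chi$ divides none of their multiplicities, Weil's theorem gives
\[
S(E,\chi)=-\sqrt{\#E}\cdot\Tr(\Theta_{E,\chi})
\]
for a unitary matrix $\Theta_{E,\chi}$ of size $N$. Katz \cite{Ka12} attached to $f$ a reductive group $G_f\subseteq\GL_N$ that controls the distribution of these matrices as $\chi$ varies and $\#E\to\infty$. Its definition is recalled in Section~\ref{sub:conv}. To obtain an actual limit law, one has to answer the following question.

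\begin{Que}\label{que}
Determine $G_f$ without assuming that the critical points of $f$ are in general position.
\end{Que}

Our first result answers it for all polynomials. Decompose $f_*\Ql$ into irreducible sheaves over $\kbar$. This amounts to decomposing the permutation representation of the monodromy group of $f$. Let $\Fcal_1,\dots,\Fcal_s$ be the summands that are ramified at some point of $\Gm$. Let $N_j$ be the dimension of the inertia invariants of $\Fcal_j$ at $0$. Let $m_j$ be the number of $a\in\kbar^{\times}$ such that $\Fcal_j$ is isomorphic to its pullback under $t\mapsto at$.

\begin{The}\label{the:poly}
Let $f\in k[x]$ be a tame polynomial with at least two distinct roots. Then
\[
G_f\cong\Bigl(\prod_{j=1}^{s}\bigl(\GL_{N_j/m_j}\bigr)^{m_j}\Bigr)\rtimes\Z/m\Z,\qquad m\coloneqq\operatorname{lcm}(m_1,\dots,m_s).
\]
The product is embedded block-diagonally in $\GL_N$. For every $j$, a generator of $\Z/m\Z$ cyclically permutes the $m_j$ blocks of index $j$.
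\end{The}

\begin{Def}
We call $f$ \emph{doubly transitive} if the curve $f(x)=f(y)$ has exactly two irreducible components over $\kbar$. We call $f$ \emph{aperiodic} if the curve $f(x)=af(y)$ is irreducible over $\kbar$ for every $a\in\kbar\setminus\{0,1\}$.
\end{Def}

\begin{Rem}
For a squarefree aperiodic polynomial, Theorem~\ref{the:poly} reads $G_f=\prod_j\GL_{\rk\Fcal_j}$. If such a polynomial is a composition $f_1\circ f_2$ whose monodromy group is the full wreath product of symmetric groups, we get $\GL_{n_1-1}\times\GL_{n-n_1}$, where $n_1=\deg f_1$. For $f=x^3-x$ and $p>3$, the theorem gives $\GL_1^2\rtimes\Z/2\Z$.
\end{Rem}

The proof of Theorem~\ref{the:poly} relies on the pole of order $n$. Our second result concerns the opposite situation, in which $f$ is unramified over $0$ and $\infty$. Here $N=2n-2$. We write $G_f'$ for the derived group of the identity component $G_f^0$.

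\begin{The}\label{the:rat}
Let $f\in k(x)$ be tame, doubly transitive and aperiodic, of degree $n\ge3$, with only simple zeros and poles on $\PP$. Suppose that
\begin{equation}\label{eq:exc}
n\notin\{2^j+1\colon2\le j\le13\}\cup\{11,36,127,463,1717\}.
\end{equation}
If the curve $f(x)f(y)=c$ is reducible over $\kbar$ for some $c\in\kbar^{\times}$, then $G_f'=\Sp_{2n-2}$. Otherwise $G_f'=\SL_{2n-2}$.
\end{The}

These theorems give the following limit laws.

\begin{Cor}\label{cor:ST}
Let $\#E\to\infty$, and let $\chi$ range over the characters of $E^\times$ for which $\Theta_{E,\chi}$ is defined.
\begin{enumerate}[(i)]
\item In Theorem~\ref{the:poly}, after replacing $k$ by a finite extension, the numbers $-S(E,\chi)/\sqrt{\#E}$ converge in law to the trace of a Haar-random element of $\bigl(\prod_j\mathrm{U}(N_j/m_j)^{m_j}\bigr)\rtimes\Z/m\Z$.
\item In Theorem~\ref{the:rat}, the numbers $|S(E,\chi)|/\sqrt{\#E}$ converge in law to the absolute value of the trace of a Haar-random element of $\mathrm{USp}(2n-2)$ or $\mathrm{SU}(2n-2)$, respectively.
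\end{enumerate}
\end{Cor}

There is also a geometric consequence, for the pencils used by Berger \cite{Be}.

\begin{Cor}\label{cor:jac}
Let $f,g\in k[x]$ be tame, squarefree, doubly transitive and aperiodic, of degrees at least $4$. Over $\kbar(t)$, the Jacobian of the curve $f(x)=tg(y)$ is simple, with endomorphism ring $\Z$.
\end{Cor}

We do not answer Question~\ref{que} for arbitrary rational functions. Nor do we decide whether exceptions really occur in the seventeen degrees excluded by \eqref{eq:exc}. Proposition~\ref{pro:list} lists the groups that remain possible in those degrees.

\subsection{Relation to the existing literature}

The Tannakian category that defines $G_f$ is due to Gabber and Loeser \cite{GL}, and the equidistribution theorem is due to Katz \cite{Ka12}. Forey, Fres\'an and Kowalski \cite{FFK} extended the theory to all connected commutative algebraic groups.

The closest earlier work is \cite[Chapter~17]{Ka12}. There Katz gives a criterion for an irreducible sheaf to have group $\GL_N$, and applies it to polynomials with distinct critical values. His criterion covers every doubly transitive aperiodic $f$ for which some integer $r\ge2$ divides the multiplicity of exactly one zero or pole. It therefore already yields the doubly transitive aperiodic case of Theorem~\ref{the:poly}. What is new in that theorem is that such a criterion applies to every block, for every polynomial, and that the blocks are independent of one another, determinants included. For $f=x^n-1$ this is an instance of the known independence of Gauss sums, for which see \cite{RL}.

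Katz's criterion never applies in the setting of Theorem~\ref{the:rat}. We know of no earlier result in that setting which allows arbitrary critical points. The main difficulty is to rule out tensor products, exterior powers and spin representations. The same difficulty arises for subvarieties of abelian varieties in \cite{LS,JKLM}, where it is handled by other means.

\subsection{Methods}

Following Katz, we use the weights of Frobenius to produce cocharacters of $G_f$. For polynomials, an inequality between the eigenangles of a product of unitary matrices lets us order the blocks so that these cocharacters form a triangular system.

In Theorem~\ref{the:rat} only one such cocharacter is available, and it has two weights of equal multiplicity. We therefore study the sheaf attached to the adjoint representation. After lifting to characteristic zero, it occurs in the cohomology of the pencil $f(x)=tf(y)$, whose total space is rational. Theorem~\ref{the:pencil} shows that a local system occurring in such a pencil cannot be a pullback of a certain kind, which rules out tensor products. It also bounds the conductor by $\pi e$ times the rank, which rules out all large exterior powers and spin representations. The conductor bound uses a height inequality of de Jong and Shokrieh \cite{dJS}.

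\section{Preliminaries}

Fix a prime $\ell\ne p$ and an isomorphism $\Ql\cong\C$. We write $\ee(\theta)=\exp(2\pi i\theta)$, and we denote by $[d]$ the map $t\mapsto t^d$. For a local system $\Kcal$ on an open subset of $\PP$ and a point $v\in\PP$, we let $\drop_v(\Kcal)$ be the codimension of the inertia invariants at $v$.

\subsection{Convolution}\label{sub:conv}

Let $\Lcal_\chi$ be the Kummer sheaf of a character $\chi$. Consider the perverse sheaves on $\Gm$ over $\kbar$ that have no subobject or quotient of the form $\Lcal[1]$ with $\Lcal$ a Kummer sheaf. They form a neutral Tannakian category under middle convolution $*$, which is the image of the convolution with compact supports in the one without \cite[Chapters~2--3]{Ka12}.

There are two kinds of simple objects. The \emph{punctual} ones are the skyscrapers $\delta_a$ with $a\in\kbar^\times$, and they correspond to characters of finite order. The others are the middle extensions $j_*\Kcal[1]$, where $\Kcal$ is irreducible and not a Kummer sheaf. If $\Kcal$ is tame, the Tannakian dimension is
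\begin{equation}\label{eq:dim}
\dim\bigl(j_*\Kcal[1]\bigr)=\sum_{v\in\Gm}\drop_v(\Kcal).
\end{equation}

With $\Fcal_j$ as in the introduction, set $M_f\coloneqq\bigoplus_j\Fcal_j(1/2)[1]$. This object is defined over $k$, is pure of weight $0$, and has dimension $N$. By definition $G_f\subseteq\GL(V_f)$ is its Tannakian group. We have $M_f^{\vee}=M_{1/f}$, and $[d]_*M_f=M_{f^d}$ for $d$ prime to $p$.

Now let $M$ be $M_f$, or a direct sum of such objects. Let $G$ be its Tannakian group, and let $G^{\mathrm{ar}}\supseteq G$ be the group defined in the same way over $k$. Every simple object $K$ of the tensor category generated by $M$ has a model of weight $0$ over a finite extension of $k$. We enlarge $k$ when we need such a model.

\begin{The}[Katz]\label{the:katz}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item For $d$ prime to $p$, the functor $[d]_*$ is a tensor functor. It corresponds to restriction to a normal subgroup of $G$ with finite cyclic quotient.
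\item The object $K$ is irreducible under $G^0$ if and only if it is not isomorphic to a nontrivial multiplicative translate of itself.
\item For every $\chi$, the functor $\omega_\chi(K)=H^0\bigl(\mathbb{A}^1_{\kbar},j_{0!}(K\otimes\Lcal_\chi)\bigr)$ is a fibre functor, where $j_0\colon\Gm\to\mathbb{A}^1$ is the inclusion. Suppose that $K=j_*\Kcal[1]$. Each unipotent Jordan block of size $r$ of $\Kcal\otimes\Lcal_\chi$ at $0$ (resp.\ at $\infty$) contributes one Frobenius eigenvalue of weight $-r$ (resp.\ $r$) to $\omega_\chi(K)$. All other eigenvalues have weight $0$.
\item The group $G$ is normal in $G^{\mathrm{ar}}$. If $K\not\cong\delta_1$, the average over $\chi$ of the trace of Frobenius on $\omega_\chi(K)$ tends to $0$ as $\#E\to\infty$. If $G=G^{\mathrm{ar}}$, the Frobenius classes equidistribute in a maximal compact subgroup of $G$. In both statements one omits the boundedly many $\chi$ for which $\omega_\chi(M)$ is not pure of weight $0$.
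\end{enumerate}
\end{The}
\begin{proof}
See \cite{Ka12}: Theorem~8.1 for (i), Corollary~8.3 for (ii), Theorems~3.1 and~16.1 for (iii), and Theorems~6.1, 7.2 and~7.3 for (iv).
\end{proof}

\begin{Lem}\label{lem:weight}
For every $\chi$ there is a cocharacter $w_\chi\colon\Gm\to G^0$, defined up to conjugacy, whose weights on each $K$ are the Frobenius weights of $\omega_\chi(K)$. If $K$ is tame and every $w_\chi$ acts trivially on it, then $K$ is punctual.
\end{Lem}
\begin{proof}
The grading of $\omega_\chi$ by weights is compatible with tensor products, so it defines a cocharacter of $G^{\mathrm{ar}}$. The representations of $G^{\mathrm{ar}}/G$ correspond to objects of weight $0$ supported at $1$, and on these the grading is trivial. Hence the cocharacter takes values in $G$.

If $K=j_*\Kcal[1]$ is tame, the local monodromy theorem shows that some twist $\Kcal\otimes\Lcal_\chi$ has a unipotent block at $0$. The corresponding $w_\chi$ is nontrivial on $K$.
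\end{proof}

\subsection{Reductive groups}

We use three standard results.

\begin{Lem}\label{lem:groups}
Let $H\subseteq\GL(V)$ be a connected reductive group acting irreducibly, with derived group $H'$.
\begin{enumerate}[(i)]
\item If $H$ contains the torus $\operatorname{diag}(t,1,\dots,1)$, then $H=\GL(V)$.
\item Suppose that $\gfrak=\operatorname{Lie}H'$ is simple. Suppose also that $H$ has a cocharacter whose weights on $V$ are $1$ and $-1$, with equal multiplicities. Let $b$ be the multiplicity of its weight $2$ on $\gfrak$. Then either $H'$ is $\SL(V)$, $\Sp(V)$ or $\SO(V)$, or one of the following holds:
\begin{enumerate}[(a)]
\item $\gfrak=\mathfrak{sl}_{2r}$ with $r\ge3$, $V=\bigwedge^r\C^{2r}$, and $b=2r-1$;
\item $\gfrak=\mathfrak{so}_r$ with $r\ge7$, $V$ is a spin or half-spin representation of dimension $2^{\lfloor(r-1)/2\rfloor}$, and $b=r-2$.
\end{enumerate}
\end{enumerate}
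\end{Lem}
\begin{proof}
Part (i) is Kostant's theorem \cite[Theorem~1.2]{Ka90}. Part (ii) is read off from the classification of cocharacters with two weights; see \cite[\S3]{Se} or \cite[\S4]{Pi}.
\end{proof}

\begin{Lem}[{\cite[\S1.8]{Ka90}}]\label{lem:goursat}
Let $V_1,V_2$ be representations of dimension at least $3$ of a reductive group $H$. Suppose that the derived group of $H^0$ acts on each $V_i$ through $\SL(V_i)$. Then either it acts on $V_1\oplus V_2$ through $\SL(V_1)\times\SL(V_2)$, or $V_1$ is isomorphic to $V_2\otimes\kappa$ or to $V_2^\vee\otimes\kappa$ for a character $\kappa$ of $H$.
\end{Lem}

\subsection{Lifting to characteristic zero}\label{sub:lift}

Let $d$ be prime to $p$ and let $U=\Gm\setminus\mu_d$. Let $R$ be the ring of Witt vectors of $\kbar$, embedded in $\C$. By \cite[Expos\'e~XIII]{SGA1}, restriction identifies the lisse sheaves on $U_R$ with the tame lisse sheaves on $U_{\kbar}$. Moreover, the specialization map from $\pi_1(U_\C)$ to the tame fundamental group of $U_{\kbar}$ is surjective and maps inertia groups onto inertia groups.

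A tame lisse sheaf $\Kcal$ on $U_{\kbar}$ therefore has a \emph{lift} $\Kcal_\C$, which is a complex local system on $U(\C)$. Lifting preserves rank, irreducibility and local monodromy, and it commutes with pullback by $[m]$ for $m$ prime to $p$. In the same way, a tame rational function that is unramified over $U$ lifts to a rational function over $R$ that is unramified over $U_R$.

\begin{Lem}\label{lem:lift}
Let $f,g$ be tame and unramified over $U$, and let $j_*\Kcal[1]$ be a simple summand of $M_f*M_g$. Then $\Kcal$ is lisse and tame on $U$. If its monodromy group is infinite, there is a morphism $\varpi\colon X\to\PP$ from a smooth projective complex rational surface such that, over a dense open set, $\Kcal_\C$ is a summand of $R^1\varpi_*\C$.
\end{Lem}
\begin{proof}
Lift $f$ and $g$ to $R$. Use coordinates $(u,t)$ on $\Gm\times U_R$, and consider the sheaf
\[
u^*f_*\Ql\otimes(t/u)^*g_*\Ql .
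\]
The divisor $\{u\in\mu_d\cup t\mu_d\cup\{0,\infty\}\}$ in $\PP\times U_R$ is finite \'etale over $U_R$. The sheaf is lisse outside this divisor, and it is lisse along the components that lie in $\Gm\times U_R$. Since $R$ has characteristic zero, its first direct image with compact supports on $U_R$ is lisse \cite[\S4.7]{Ka80}. The sheaf $\Kcal$ is a subquotient of the special fibre of this direct image, which proves the first assertion.

Over $\C$, the stalk of the direct image at $t$ is $H^1_c$ of the smooth affine curve $f(x)g(y)=t$. This is an extension of $H^1$ of the completed curve by a local system with finite monodromy, which comes from the punctures. So if $\Kcal$ has infinite monodromy, $\Kcal_\C$ is a subquotient of $R^1\varpi_*\C$, where $\varpi$ resolves the pencil $f(x)g(y)$ on $\PP\times\PP$. It is a summand by Deligne's semisimplicity theorem.
\end{proof}

Every element of $\kbar^\times$ is a root of unity, so any two tame functions satisfy the hypothesis of Lemma~\ref{lem:lift} for some $d$.

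\section{Polynomials}

In this section we prove Theorem~\ref{the:poly}. Section~\ref{sub:angles} contains the inequality between eigenangles. In Section~\ref{sub:polyproof} we treat polynomials with a single nonzero critical value and then reduce the general case to them. Section~\ref{sub:app} gives the applications.

\subsection{Preliminaries}\label{sub:angles}

For a unitary matrix $\gamma$, write the eigenvalues as $\ee(\theta)$ with $0\le\theta<1$. Let $\alpha(\gamma)$ be the largest $\theta$ that occurs.

\begin{Lem}\label{lem:angles}
Let $\gamma_0$ and $\gamma_1\ne1$ be unitary operators that generate an irreducible group on $W$. If $W=W^{\gamma_0}\oplus W^{\gamma_1}$, then $\alpha(\gamma_0)<\alpha(\gamma_0\gamma_1)$.
\end{Lem}
\begin{proof}
The case $\gamma_0=1$ is clear, so assume that $\alpha(\gamma_0)>0$. Write $\gamma_1=\ee(H)$, where $H$ is Hermitian with eigenvalues in $[0,1)$, and set $\gamma(s)=\gamma_0\,\ee(sH)$.

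We claim that $\gamma(s)$ has no nonzero fixed vector for $0<s\le1$. For such $s$, the fixed space of $\ee(sH)$ is $W^{\gamma_1}$. If $\gamma(s)v=v$, then
\[
(\ee(sH)-1)v=(\gamma_0^{-1}-1)v\in(W^{\gamma_1})^{\perp}\cap(W^{\gamma_0})^{\perp}=0.
\]
Hence $v\in W^{\gamma_0}\cap W^{\gamma_1}=0$, as claimed.

By analytic perturbation theory \cite[Chapter~II]{Kato}, there are a real analytic function $\theta(s)$ with $\theta(0)=\alpha(\gamma_0)$ and a real analytic unit vector $v(s)$ such that $\gamma(s)v(s)=\ee(\theta(s))v(s)$. Differentiating gives
\[
\theta'(s)=\langle Hv(s),v(s)\rangle\ge0.
\]
By the claim, $\theta(s)$ never reaches $1$. Thus $\alpha(\gamma_0)\le\theta(1)\le\alpha(\gamma_0\gamma_1)$.

If $\theta(1)=\theta(0)$, then $Hv(0)=0$, so $v(0)$ is an eigenvector of $\gamma_0$ that is fixed by $\gamma_1$. By irreducibility it spans $W$. This contradicts $\gamma_1\ne1$.
\end{proof}

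\subsection{Proof of main result}\label{sub:polyproof}

Let $f$ be a tame polynomial. The inertia group at $\infty$ is generated by an $n$-cycle, which has distinct eigenvalues on $f_*\Ql$. Hence the $\Fcal_j$ are pairwise non-isomorphic and have no invariants at $\infty$.

The constant summand of $f_*\Ql$ accounts for all of the cohomology of $\PP$. So each $\Fcal_j$ has Euler characteristic zero on $\PP$, which means that $\sum_{v\in\PP}\drop_v(\Fcal_j)=2\rk\Fcal_j$. Therefore
\begin{equation}\label{eq:Nj}
\sum_{v\in\Gm}\drop_v(\Fcal_j)=\rk\Fcal_j-\drop_0(\Fcal_j)=N_j.
\end{equation}
By \eqref{eq:dim}, the representation $V_j$ of $G_f$ attached to $\Fcal_j$ has dimension $N_j$.

\begin{Pro}\label{pro:belyi}
If $1$ is the only critical value of $f$ in $\Gm$, then $G_f=\prod_j\GL(V_j)$.
\end{Pro}
\begin{proof}
Each $\Fcal_j$ has $1$ as its only singular point in $\Gm$, so it is not isomorphic to a nontrivial translate of itself. By Theorem~\ref{the:katz}(ii), the group $G_f^0$ acts irreducibly on $V_j$.

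Lift $\Fcal_j$ to a representation $W_j$ of $\pi_1(\C\setminus\{0,1\})$. It has finite image, so it is unitary. Let $\gamma_0,\gamma_1$ be the standard loops around $0$ and $1$, so that $(\gamma_0\gamma_1)^{-1}$ is a loop around $\infty$. We have $W_j^{\gamma_0}\cap W_j^{\gamma_1}=0$, and by \eqref{eq:Nj} the dimensions of these two subspaces add up to $\dim W_j$. Lemma~\ref{lem:angles} gives
\[
\alpha(\gamma_0|W_j)<\beta_j\coloneqq\alpha(\gamma_0\gamma_1|W_j).
\]
The $\beta_j$ are distinct elements of $\frac1n\Z$, because $\gamma_0\gamma_1$ acts as an $n$-cycle. Number the summands so that $\beta_1>\dots>\beta_s$.

Let $\chi_i$ be the character whose Kummer sheaf has monodromy $\ee(-\beta_i)$ along $\gamma_0$. It has the same monodromy along $\gamma_0\gamma_1$. For $j>i$, the number $\ee(\beta_i)$ is an eigenvalue of neither $\gamma_0$ nor $\gamma_0\gamma_1$ on $W_j$. On $W_i$, it is a simple eigenvalue of $\gamma_0\gamma_1$ and is not an eigenvalue of $\gamma_0$. By Theorem~\ref{the:katz}(iii), the cocharacter $w_{\chi_i}$ is trivial on $V_j$ for $j>i$ and has weights $(1,0,\dots,0)$ on $V_i$. In particular, $G_f^0$ maps onto $\GL(V_i)$ by Lemma~\ref{lem:groups}(i).

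We now show by induction on $i$ that $G_f^0$ contains the factor $\GL(V_i)$ of $\prod_j\GL(V_j)$. By the inductive hypothesis, the components of $w_{\chi_i}$ on the $V_j$ with $j<i$ lie in $G_f^0$. Removing them leaves a torus in $G_f^0$ that acts as $\operatorname{diag}(t,1,\dots,1)$ on $V_i$ and trivially on all other summands. Since $G_f^0$ maps onto $\GL(V_i)$, the conjugates of this torus generate the factor $\GL(V_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:poly}]
Choose $d$ prime to $p$ such that $\mu_d$ contains the critical values of $f$ in $\Gm$. Proposition~\ref{pro:belyi} applies to the tame polynomial $f^d$. Thus $G_{f^d}$ is the product of the general linear groups of the irreducible summands of $[d]_*M_f$, which we call blocks. By Theorem~\ref{the:katz}(i), we have $G_f^0=G_{f^d}$, and $G_f/G_f^0$ is cyclic.

The blocks are pairwise non-isomorphic. Hence the number of blocks contained in $V_j$ is
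\[
\dim\End\bigl([d]_*\Fcal_j\bigr)=\sum_{a\in\mu_d}\dim\Hom(a^*\Fcal_j,\Fcal_j)=m_j.
\]
For the last equality, note that a translation preserving $\Fcal_j$ permutes its singular points in $\Gm$, and so lies in $\mu_d$.

The group $G_f$ permutes the blocks, and the kernel of this action is $G_f^0$. Since $V_j$ is irreducible under $G_f$, a generator of $G_f/G_f^0$ permutes the blocks of $V_j$ in a single cycle. These blocks therefore all have dimension $N_j/m_j$, and the generator has order $m$. Finally, $G_f$ contains every block-diagonal matrix. So it contains the block permutation matrix representing this generator, and the extension splits.
\end{proof}

\subsection{Applications}\label{sub:app}

\begin{proof}[Proof of Corollary~\ref{cor:ST}(i)]
The group $G_f^{\mathrm{ar}}$ normalizes $G_f^0$. So it also permutes the blocks, again with kernel $G_f^0$. Hence $G_f^{\mathrm{ar}}/G_f$ is finite. This quotient is generated by the action of Frobenius on the geometrically trivial objects, so it becomes trivial over a finite extension of $k$. Now apply Theorem~\ref{the:katz}(iv).
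\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jac}]
Write $f_*\Ql=\Ql\oplus\Fcal$ and $g_*\Ql=\Ql\oplus\mathcal{G}$. The sheaves $\Ql$, $\Fcal$ and $\mathcal{G}$ have no $H^1$ on $\PP$. Hence $H^1$ of the completed generic curve is the generic stalk of $M_f*M_g^\vee$. It suffices to show that this stalk is an irreducible Galois module over $\Ql$, that is, that $M_f*M_g^\vee$ has exactly one simple summand which is not punctual.

Theorem~\ref{the:poly} gives $G_f=\GL(V_f)$ and $G_g=\GL(V_g)$. We apply Lemma~\ref{lem:goursat} to the group of $M_f\oplus M_g$. In the first case of that lemma, $V_f\otimes V_g^\vee$ is irreducible and we are done.

In the other cases $f$ and $g$ have the same degree $n$, so every $w_\chi$ has the same weights on $V_f$ and on $V_g$. For $\chi$ of order $n$, these weights are $(1,0,\dots,0)$. Since $n-1\ge3$, this excludes $V_f\cong V_g^\vee\otimes\kappa$. So $V_f\cong V_g\otimes\kappa$, and every $w_\chi$ is trivial on $\kappa$. Then $V_f\otimes V_g^\vee$ is the sum of $\kappa$ and the irreducible representation $\kappa\otimes\mathfrak{sl}(V_g)$. By Lemmas~\ref{lem:lift} and~\ref{lem:weight}, the summand $\kappa$ is punctual.
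\end{proof}

\section{Pencils on rational surfaces}

In this section we work over $\C$. We prove the geometric statement needed for Theorem~\ref{the:rat}.

\begin{The}\label{the:pencil}
Let $X$ be a smooth projective rational surface and let $\varpi\colon X\to\PP$ be a nonconstant morphism. Let $\Acal$ be an irreducible summand of $R^1\varpi_*\C$ over the open set where $\varpi$ is smooth.
\begin{enumerate}[(i)]
\item There is no isomorphism $\Acal\cong[m]^*\Acal_0$ with $m\ge2$ and with $\Acal_0$ unipotent at $0$ and $\infty$.
\item We have $\sum_{v\in\PP}\drop_v(\Acal)\le\pi e\cdot\rk\Acal$.
\end{enumerate}
\end{The}

Part (ii) combines a global inequality with a local one. Both are proved in Section~\ref{sub:ineq}.

\subsection{Preliminaries}\label{sub:ineq}

For a positive semidefinite quadratic form $B$ on a lattice $\Lambda$, set
\[
I(B)\coloneqq\int_{\Lambda_\R/\Lambda}\ \min_{\lambda\in\Lambda}B(x+\lambda)\,dx,
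\]
where $dx$ has total mass $1$.

Consider a family of principally polarized abelian varieties of dimension $b$ over a punctured disc. Let $(\Lambda,\psi)$ be the first homology of a fibre, with its unimodular alternating form, and let $T$ be the monodromy. The eigenvalues of $T$ are roots of unity, and the logarithm $L$ of its unipotent part satisfies $L^2=0$. We normalize the sign of $\psi$ so that the \emph{monodromy form} $B(x)=\psi(x,Lx)$ is positive semidefinite.

The following inequality is a consequence of the formula of de Jong and Shokrieh \cite{dJS}, in its version for function fields. We include a short proof.

\begin{Lem}\label{lem:theta}
Consider a semistable family of principally polarized abelian varieties over a smooth projective curve. Let $\omega$ be its Hodge line bundle, and let $B_v$ be its monodromy forms. Then $\deg\omega\ge\sum_vI(B_v)$.
\end{Lem}
\begin{proof}
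A finite base change multiplies both sides by its degree. Fix an even integer $r$. After a base change, the squares of the theta constants with characteristics in $\frac1r\Z^{2b}/\Z^{2b}$ are sections of $\omega$ over the locus of good reduction.

Near a bad point $v$ with local parameter $t$, the period matrix is $\frac{\log t}{2\pi i}B_v$ plus a holomorphic matrix. A local symplectic basis identifies the characteristics with the points $x\in\frac1r\Lambda/\Lambda$. The Fourier expansion shows that the section attached to $x$ vanishes at $v$ to order at least $\min_\lambda B_v(x+\lambda)$. For a section that is not identically zero, the sum of these minima over $v$ is therefore at most $\deg\omega$.

The theta divisor of a fixed smooth fibre is closed and has measure zero. So the proportion of the sections that vanish identically tends to $0$ as $r\to\infty$. Average the inequality over the other sections, divide by the degree of the base change, and let $r\to\infty$.
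\end{proof}

\begin{Lem}\label{lem:local}
In the local situation above, suppose that the eigenvalues of $T$ are $\ee(\pm\theta_1),\dots,\ee(\pm\theta_b)$, with $0\le\theta_i<1$. Then
\[
\rk(T-1)\le2\pi e\Bigl(I(B)+\sum_i\theta_i\Bigr).
\]
\end{Lem}
\begin{proof}
Write $\Lambda_\Q=H_1\oplus H_2$, where $H_1=\ker(T-1)^2$ and $T-1$ is invertible on $H_2$. This decomposition is orthogonal for $\psi$. Let $p_1,p_2$ be the projections, and let $P$ be the characteristic polynomial of $T$ on $H_2$. Set $\nu=(T-1)p_1$ and $\rho=\rk\nu$. Then $\rk(T-1)=\rho+\deg P$, so it suffices to prove that
\begin{equation}\label{eq:two}
2\pi e\,I(B)\ge\rho-\log P(1)\qquad\text{and}\qquad2\pi e\sum_i\theta_i\ge\deg P+\log P(1).
\end{equation}

We begin with the first inequality, which is clear if $\rho=0$. The form $B_1(x)=\psi(x,\nu x)$ satisfies $0\le B_1\le B$. It is positive definite on $\Lambda/(\Lambda\cap\ker\nu)$; let $\Delta$ be its determinant on this lattice. The dual lattice under $\psi$ is $\Lambda\cap\operatorname{im}\nu$, so
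\[
\Delta\ge[\nu\Lambda:\nu\Lambda\cap\Lambda]^{-1}.
\]
For $x\in\Lambda$ we have $\nu x\equiv-(T-1)p_2x\pmod\Lambda$. If $p_2x=(T-1)p_2y$ with $y\in\Lambda$, then $(T-1)p_2x=(T-1)^2y\in\Lambda$. Hence the map $x\mapsto\nu x\bmod\Lambda$ factors through $p_2\Lambda/(T-1)p_2\Lambda$, which has order $P(1)$. It follows that $\Delta\ge P(1)^{-1}$.

The number $I(B_1)$ is the second moment of the uniform distribution on a Voronoi cell of volume $\sqrt\Delta$ in $\R^\rho$. This distribution has entropy $\frac12\log\Delta$. The Gaussian with the same second moment has at least this entropy, so $\frac12\log\Delta\le\frac\rho2\log\bigl(2\pi eI(B_1)/\rho\bigr)$. Therefore
\[
2\pi e\,I(B)\ge2\pi e\,I(B_1)\ge\rho\,\Delta^{1/\rho}\ge\rho+\log\Delta\ge\rho-\log P(1).
\]

For the second inequality, write $P$ as a product of cyclotomic polynomials $\Phi_r$ with $r\ge2$. Set $\sigma_r=\frac12\sum_{a\in(\Z/r\Z)^\times}\|a/r\|$, where $\|\cdot\|$ is the distance to $\Z$. Then $\sum_i\theta_i$ is at least the sum of the $\sigma_r$ over the factors of $P$. So it is enough to check that
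\[
2\pi e\,\sigma_r\ge\varphi(r)+\log\Phi_r(1).
\]
This holds for $r=6$, since $\sigma_6=1/6$. In general, the inequality $2\pi\|\theta\|\ge1-\cos2\pi\theta$ gives $4\pi\sigma_r\ge\varphi(r)-\mu(r)$. For $r\ne6$ it thus suffices to show that
\[
\Bigl(\frac e2-1\Bigr)\varphi(r)\ge\frac e2\,\mu(r)+\log\Phi_r(1).
\]
\begin{itemize}
\item If $r$ is not a prime power, then $\Phi_r(1)=1$ and $\varphi(r)\ge4$, and we use $2e-4>e/2$.
\item If $r=s^a$ with $s$ prime and $a\ge2$, then $\varphi(r)\ge s(s-1)$, and we use $(\frac e2-1)s(s-1)>\log s$.
\item If $r$ is prime, the inequality reads $(\frac e2-1)r+1\ge\log r$, which is true.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{the:pencil}]
Let $\Hcal$ be the restriction of $R^1\varpi_*\Q$ to the open set where $\varpi$ is smooth. For a polarized variation $\mathcal{V}$ with Hodge types among $(1,0)$ and $(0,1)$, consider its Deligne extension with exponents in $[0,1)$, and let $\Ecal(\mathcal{V})$ be the quotient $\operatorname{gr}^0_F$ of this extension.

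By \cite[Theorem~2.6]{Ko}, we have $\Ecal(\Hcal)=R^1\varpi_*\Ocal_X$. Since $H^1(X,\Ocal_X)=H^2(X,\Ocal_X)=0$, the Leray spectral sequence shows that this bundle has no cohomology. Hence
\begin{equation}\label{eq:minusone}
\Ecal(\mathcal{V})\text{ is a direct sum of copies of }\Ocal(-1)
\end{equation}
for every direct summand $\mathcal{V}$ of the variation $\Hcal_\C$.

We also use \cite[\S\S1.12--1.13]{De}. An irreducible summand of the local system underlying a polarized complex variation itself carries such a variation, which is unique up to shifting the Hodge types. With a suitable shift, it embeds as a direct summand of the given variation.

(i) Regard $\Acal$ as a summand of the variation $\Hcal_\C$. After replacing it by its complex conjugate if necessary, we may assume that $\Ecal(\Acal)\ne0$. Suppose that $\Acal\cong[m]^*\Acal_0$ as in the statement. Then $\Acal_0$ is a summand of $[m]_*\Acal$, so it carries a variation. By uniqueness, we may normalize this variation so that it pulls back to the one on $\Acal$.

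The map $[m]$ is \'etale outside $0$ and $\infty$, and $\Acal_0$ is unipotent at these two points. Hence $\Ecal(\Acal)=[m]^*\Ecal(\Acal_0)$ is a sum of line bundles whose degrees are divisible by $m$. This contradicts \eqref{eq:minusone}.

(ii) Let $\Bcal$ be the isotypic component of $\Hcal$ whose complexification contains $\Acal$. It is a rational subvariation, and $\Bcal_\C$ is a sum of Galois conjugates of $\Acal$. These conjugates have the same rank and the same drops as $\Acal$, so it suffices to prove the inequality for $\Bcal$.

By Zarhin's trick, after replacing $\Bcal$ by $\Bcal^{\oplus8}$ we may assume that it comes from a family of principally polarized abelian varieties. Let $b$ be their dimension, so that $\rk\Bcal=2b$. By \eqref{eq:minusone}, we have $\deg\Ecal(\Bcal)=-b$.

Choose a Galois cover of $\PP$, of degree $\delta$, over which the family is semistable, and let $\omega$ be the Hodge line bundle there. The bundle $\Ecal'$ of the pulled-back family has degree $-\deg\omega$, and $\Ecal(\Bcal)$ is the invariant part of its direct image.

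Let $t$ be a local parameter at $v\in\PP$. Near $v$, the bundle $\Ecal(\Bcal)$ has a basis $t^{\theta_{v,i}}\varepsilon_i$, where $0\le\theta_{v,i}<1$ and the $\varepsilon_i$ form a basis of $\Ecal'$ consisting of eigenvectors for inertia. The two graded pieces of the Hodge filtration are dual to each other, so the monodromy at $v$ has eigenvalues $\ee(\pm\theta_{v,i})$. Comparing degrees, and then applying Lemmas~\ref{lem:theta} and~\ref{lem:local}, we obtain
\[
b=\frac{\deg\omega}{\delta}+\sum_{v,i}\theta_{v,i}\ge\sum_v\Bigl(I(B_v)+\sum_i\theta_{v,i}\Bigr)\ge\frac1{2\pi e}\sum_v\drop_v(\Bcal).\qedhere
\]
\end{proof}

\section{Rational functions with simple zeros and poles}

In this section we prove Theorem~\ref{the:rat}. We first show that the derived group has a simple Lie algebra. We then bound the exceptional representations, and finally determine which classical group occurs.

\subsection{Setup}

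Let $f$ be tame, doubly transitive and aperiodic, of degree $n\ge3$, with only simple zeros and poles. Write $M=M_f$, $G=G_f$, $V=V_f$ and $\gfrak=\operatorname{Lie}G_f'$. Choose $d$ prime to $p$ such that $\mu_d$ contains the critical values of $f$.

Double transitivity means that $f_*\Ql=\Ql\oplus\Fcal$ with $\Fcal$ irreducible. Aperiodicity then means that $\Fcal$ is not isomorphic to a nontrivial translate of itself. By Theorem~\ref{the:katz}(ii), the group $G^0$ acts irreducibly on $V$.

The sheaf $\Fcal$ is lisse of rank $n-1$ at $0$ and $\infty$, and $\dim V=2n-2$. Hence $w_\chi$ is trivial for every nontrivial $\chi$. The cocharacter $w$ attached to the trivial character has weights $1$ and $-1$ on $V$, each with multiplicity $n-1$.

\subsection{The adjoint representation}

\begin{Pro}\label{pro:simple}
The Lie algebra $\gfrak$ is simple. If $b$ is the multiplicity of the weight $2$ of $w$ on $\gfrak$, then
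\[
\dim\gfrak\le(2\pi e-2)\,b<15.08\,b.
\]
\end{Pro}
\begin{proof}
The representation $V$ is a tensor product of nontrivial representations of the simple ideals of $\gfrak$. Since $w$ has exactly two weights on $V$, its adjoint action is nontrivial on exactly one simple ideal $\gfrak_1$.

Let $\mathfrak a\subseteq\gfrak$ be an irreducible $G$-subrepresentation. It is an ideal on which $G^0$ acts nontrivially. So it corresponds to a summand of $M*M^\vee$ that is not punctual. By Lemmas~\ref{lem:lift} and~\ref{lem:weight}, the cocharacter $w$ is nontrivial on $\mathfrak a$, and hence $\mathfrak a\supseteq\gfrak_1$. This shows that $\gfrak$ is irreducible under $G$.

Let $A=j_*\Acal[1]$ be the corresponding simple object. By Lemma~\ref{lem:lift}, the sheaf $\Acal$ is tame and is lisse on $\Gm\setminus\mu_d$. The nonzero weights of $w$ on $\gfrak$ are $\pm2$, each with multiplicity $b$, and all other $w_\chi$ are trivial. By Theorem~\ref{the:katz}(iii), the local monodromy of $\Acal$ at each of $0$ and $\infty$ consists of $b$ unipotent blocks of size $2$. In particular, $\Acal$ has rank $2b$ and infinite monodromy.

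By Lemma~\ref{lem:lift}, Theorem~\ref{the:pencil} applies to $\Acal_\C$. Together with \eqref{eq:dim}, its second part gives
\[
\dim\gfrak+2b=\sum_{v\in\PP}\drop_v(\Acal)\le2\pi e\,b.
\]

Suppose now that $\gfrak$ is not simple. By Theorem~\ref{the:katz}(ii), the sheaf $\Acal$ is invariant under a translation of some prime order $m$. This translation permutes the singular points of $\Acal$ in $\Gm$, so $m\mid d$. As $\Acal$ is irreducible, we have $\Acal\cong[m]^*\Acal_0$ for a tame irreducible sheaf $\Acal_0$, and
\[
[m]_*\Acal=\bigoplus_{\eta^m=1}\Acal_0\otimes\Lcal_\eta.
\]
By Theorem~\ref{the:katz}(i), this is a decomposition of $\gfrak$ under a subgroup of finite index in $G$. The summands are therefore ideals.

The functor $[m]_*$ does not change the fibre functor of the trivial character, so $w$ still gives its Frobenius weights. These weights are nonzero on exactly one summand, namely the one containing $\gfrak_1$. After twisting $\Acal_0$, we may assume that this summand is $\Acal_0$ itself.

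Since $\Acal$ is unipotent at $0$ and $\infty$, the characters of inertia occurring in $\Acal_0$ at these points have order dividing $m$. A nontrivial one would give a nonzero weight on some $\Acal_0\otimes\Lcal_\eta$ with $\eta\ne1$. Hence $\Acal_0$ is unipotent at $0$ and $\infty$. Lifting to $\C$, we obtain a contradiction with Theorem~\ref{the:pencil}(i).
\end{proof}

\begin{Pro}\label{pro:list}
The group $G_f'$ is one of the following:
\begin{enumerate}[(i)]
\item $\SL(V)$, $\Sp(V)$ or $\SO(V)$;
\item the image of $\SL_{2r}$ acting on $\bigwedge^r\C^{2r}$, with $3\le r\le7$;
\item the image of $\operatorname{Spin}_r$ in a spin or half-spin representation, with $7\le r\le29$.
\end{enumerate}
If \eqref{eq:exc} holds, only \emph{(i)} is possible.
\end{Pro}
\begin{proof}
We combine Lemma~\ref{lem:groups}(ii) with Proposition~\ref{pro:simple}. In case (a) of the lemma, we get $4r^2-1<15.08\,(2r-1)$, so $r\le7$. Then $n=\frac12\binom{2r}{r}+1$ is one of $11,36,127,463,1717$. In case (b), we get $r(r-1)/2<15.08\,(r-2)$, so $r\le29$. Then $2n-2$ is a power of $2$ between $2^3$ and $2^{14}$.
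\end{proof}

\subsection{Proof of main result}

It remains to determine the invariant bilinear forms on $V$.

\begin{Lem}\label{lem:dual}
The group $G_f'$ preserves a nonzero bilinear form on $V$ if and only if the curve $f(x)f(y)=c$ is reducible for some $c\in\kbar^\times$. In that case the form is alternating.
\end{Lem}
\begin{proof}
An invariant form is unique up to scalars. So one exists if and only if $V\cong V^\vee\otimes\kappa$ for some character $\kappa$ of $G$. Such a $\kappa$ is a summand of $M*M$. Every $w_\chi$ is trivial on it, because $w_\chi$ has the same weights on $V$ and on $V^\vee$. By Lemmas~\ref{lem:lift} and~\ref{lem:weight}, we have $\kappa=\delta_c$ for some $c$.

Let $\iota_c(t)=c/t$. An isomorphism $M\cong M^\vee*\delta_c$ exists if and only if $\Fcal\cong\iota_c^*\Fcal$. The curve $f(x)f(y)=c$ has $1+\dim\Hom(\Fcal,\iota_c^*\Fcal)$ irreducible components. This proves the first assertion, and it shows that a reducible curve has exactly two components.

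We claim that both components are stable under $(x,y)\mapsto(y,x)$. If they are exchanged, each has degree $h=n/2$ under both projections. For general $t$, one component then defines an $h$-regular bipartite graph between $f^{-1}(t)$ and $f^{-1}(c/t)$, and this graph is invariant under monodromy. By double transitivity, any two points of $f^{-1}(t)$ have the same number $\lambda$ of common neighbours. Counting paths of length two gives $h(h-1)=\lambda(2h-1)$. This is impossible, because $h>1$ and $2h-1$ is prime to $h(h-1)$.

We now compute the Frobenius--Schur indicator, as in \cite[Chapter~9]{Ka12}. Enlarge $k$ so that $c$ and both components are defined over it. Let $E/k$ be finite, let $q=\#E$, and let $E_2$ be the quadratic extension of $E$. For $\chi\ne1$ we have
\[
\Tr(\Theta_{E,\chi}^2)=-\frac1q\sum_{x\in\PP(E_2),\ f(x)\ne0,\infty}\chi\bigl(f(x)f(x^q)\bigr).
\]
By the claim, the twist of the curve $f(x)f(y)=c$ by the exchange of coordinates has two geometrically irreducible components defined over $E$. So the equation $f(x)f(x^q)=c$ has $2q+O(\sqrt q)$ solutions in $\PP(E_2)$. Orthogonality of characters gives
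\[
\frac1{q-1}\sum_{\chi\ne1}\overline{\chi}(c)\Tr(\Theta_{E,\chi}^2)=-\frac1q\Bigl(2q-\frac{q^2}{q-1}+O(\sqrt q)\Bigr)=-1+o(1).
\]

On the other hand, $\delta_1$ occurs exactly once in $M*M*\delta_{1/c}$. Let $a$ be the eigenvalue of Frobenius on this summand. Set $\epsilon=1$ if the form is symmetric and $\epsilon=-1$ if it is alternating. The trace of $\Theta_{E,\chi}^2$ is its trace on $\operatorname{Sym}^2V$ minus its trace on $\bigwedge^2V$, where these two traces are taken for $\Theta_{E,\chi}$. By Theorem~\ref{the:katz}(iv), the average above therefore equals $\epsilon\,a^{[E:k]}+o(1)$. This holds along all degrees $[E:k]\to\infty$, so $a=1$ and $\epsilon=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:rat}]
By Proposition~\ref{pro:list}, the group $G_f'$ is $\SL(V)$, $\Sp(V)$ or $\SO(V)$. Lemma~\ref{lem:dual} excludes $\SO(V)$. Since $\dim V\ge4$, the group $\SL(V)$ preserves no nonzero bilinear form, so the same lemma distinguishes the two remaining cases.
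\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ST}(ii)]
The group $G^{\mathrm{ar}}$ normalizes $G_f'$, so it is contained in $\Gm\cdot G_f'$. Hence the arithmetic and geometric groups of $M*M^\vee$ are both equal to the adjoint group of $G_f'$. For $\chi\ne1$, the trace of Frobenius on $\omega_\chi(M*M^\vee)$ is $|S(E,\chi)|^2/\#E$. The result follows from Katz's equidistribution theorem \cite[Theorem~7.2]{Ka12}, applied to $M*M^\vee$.
\end{proof}

\begin{thebibliography}{JKLM}

\bibitem[Be]{Be} L.~Berger, \emph{Towers of surfaces dominated by products of curves and elliptic curves of large rank over function fields}, J. Number Theory \textbf{128} (2008).

\bibitem[De]{De} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987.

\bibitem[dJS]{dJS} R.~de Jong and F.~Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, Compos. Math. \textbf{158} (2022).

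\bibitem[FFK]{FFK} A.~Forey, J.~Fres\'an and E.~Kowalski, \emph{Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution}, arXiv:2109.11961.

\bibitem[GL]{GL} O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996).

\bibitem[JKLM]{JKLM} A.~Javanpeykar, T.~Kr\"amer, C.~Lehn and M.~Maculan, \emph{The monodromy of families of subvarieties on abelian varieties}, arXiv:2210.05166.

\bibitem[Kato]{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem[Ka80]{Ka80} N.~M. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).

\bibitem[Ka90]{Ka90} N.~M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. \textbf{124}, Princeton University Press, 1990.

\bibitem[Ka12]{Ka12} N.~M. Katz, \emph{Convolution and equidistribution: Sato--Tate theorems for finite-field Mellin transforms}, Ann. of Math. Stud. \textbf{180}, Princeton University Press, 2012.

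\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. \textbf{124} (1986).

\bibitem[LS]{LS} B.~Lawrence and W.~Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, arXiv:2004.09046.

\bibitem[Pi]{Pi} R.~Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998).

\bibitem[RL]{RL} A.~Rojas-Le\'on, \emph{Equidistribution and independence of Gauss sums}, Adv. Math. \textbf{450} (2024).

\bibitem[Se]{Se} J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque \textbf{65} (1979).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\end{thebibliography}

\end{document}
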